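# Planar Graphs That Require Five Queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a *queue layout* of a graph, the vertices are linearly ordered and the edges are distributed over queues, none of which may contain two nested edges. The *queue number* is the least number of queues that suffices. Alam, Bekos, Gronemann, Kaufmann, and Pupyrev showed in 2018 that the largest queue number of a planar 3-tree is four or five, and they asked which value is correct. Their lower bound of four has also remained the best known for planar graphs in general. We prove that the answer is five. First, we glue many copies of $K_4$ along edges and extract from any layout of the resulting graph a highly regular sublayout. Second, we show that such a sublayout cannot come from four queues. Finally, we use the same construction to raise the lower bound on the maximum track number of planar graphs from eight to ten.

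## 1 Introduction

Queue layouts go back to Heath, Leighton, and Rosenberg [9, 10], who proposed them in 1992 as a counterpart of stack layouts. For stacks, the requirements of planar graphs are known exactly: four stacks always suffice [17] and are sometimes needed [4, 18]. For queues, even a constant upper bound was missing until Dujmović et al. [7] obtained the value 49 from their product structure theorem. Bekos, Gronemann, and Raftopoulou [3] refined this approach and stated a bound of 42. Recently, Pupyrev [13] identified a gap in their argument and proved that 33 queues suffice.

Lower bounds have moved more slowly. Wiechert [16] found 2-trees with queue number three, matching an upper bound of Rengarajan and Veni Madhavan [14]. Alam et al. [1] then proved that every planar 3-tree has queue number at most five and that some need four queues. They asked whether a planar 3-tree with queue number five exists. The question matters beyond this class, because the upper bounds above are all built on 5-queue layouts of planar 3-trees. For this reason, it is singled out in [3] as critical for further progress.

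A related parameter is the *track number*, which arises in three-dimensional graph drawing [8]. Pupyrev [12] showed that it is at most 25 for planar 3-trees and at most 225 for planar graphs, and that some planar graphs need eight tracks. See [2] for a recent overview.

**Our contribution.** We start from the proof by Di Giacomo, Didimo, Förster, Ueckerdt, and Zink [5] that edge-weighted 2-trees have unbounded *priority queue number*. They replace every vertex stacked onto an edge by many copies, and they use the Erdős–Szekeres theorem to find a copy that is placed in a prescribed way. It then suffices to defeat these special ("left-growing") orderings. We carry this two-step scheme over to ordinary queue layouts. Here the edge weights cannot be chosen, so we read them off the layout. Our results are as follows.

(i) We define a class of special weighted orderings, called *block layouts* (Section 2), and show that they can be enforced in planar 3-trees (Section 3). (ii) We prove that some planar 3-tree has queue number five (Section 4). This answers the question of Alam et al. and gives, to our knowledge, the first planar graph without a 4-queue layout. (iii) We prove that some planar 3-tree has track number at least ten (Section 5).

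Several ingredients have precedents. Wiechert [16] and Merker and Ueckerdt [11] use many twin vertices to restrict queue layouts, and the construction in [1] also begins with many copies of $K_4$ on a common edge. Ramsey arguments that make copies of a subgraph separated or interleaved appear in work of Dujmović et al. [6] on stack layouts. Our rule for identifying vertices is modeled on Stallings foldings [15].

## 2 Block Layouts

Let $\prec$ be a left-to-right ordering of the vertices of a graph $G$. An edge $a'b'$ is *nested* in an edge $ab$ if $a\prec a'\prec b'\prec b$. A set of pairwise nested edges is a *rainbow*. A *$q$-queue layout* consists of an ordering and a partition of the edges into $q$ sets without nested pairs. The least such $q$ is the queue number $\operatorname{qn}(G)$.

A weight function $w\colon E(G)\to\{1,\dots,q\}$ is *monotone* if $w(a'b')\le w(ab)$ whenever $a\preceq a'\prec b'\preceq b$, with strict inequality if $a'b'$ is nested in $ab$. Every $q$-queue layout yields such a function: let $w(e)$ be the largest size of a rainbow whose outermost edge is $e$.

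For an edge $ab$, let $\pi(a,b)=w(ab)$ if $a\prec b$, and $\pi(a,b)=-w(ab)$ otherwise. We say that $b$ *uses the port* $\pi(a,b)$ at $a$. By monotonicity, the ports used at $a$ do not decrease as we scan its neighbors from left to right.

To *stack a pair* onto an edge $e=uv$ means to add two vertices $x,y$ and the five edges that complete a $K_4$ on $u,v,x,y$. We call $x,y$ the *children* of $e$. They are *siblings*, and $u,v$ are their *parents*. The edges $ux,uy,vx,vy$ are the *spokes* of $e$, and $xy$ is its *rung*.

Let $T_0$ consist of a single *root edge* $e^*$. Obtain $T_{d+1}$ from $T_d$ by stacking one pair onto every edge that has no children yet, and let $T$ be the infinite graph $\bigcup_d T_d$. The set $D(e)$ of *descendants* of an edge $e$ consists of its children and, recursively, the descendants of its spokes and its rung. Let $T(e)$ be the subgraph induced by $D(e)$ and the endpoints of $e$. It is a copy of $T$ with root edge $e$, and it contains all neighbors of the vertices in $D(e)$.

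A *block layout* of $T$ with $q$ weights consists of an ordering, a monotone weight function with values in $\{1,\dots,q\}$, and, for every edge $e$, a partition of the ordered set $V(T(e))$ into intervals, called *$e$-blocks*. We require the following.

- **B.1** Each endpoint of $e$ forms an $e$-block by itself.
- **B.2** Let $a,a'\in D(e)$ lie in the same $e$-block, possibly with $a=a'$, and let $ab$ and $a'b'$ be edges. If the $e$-block of $b$ is strictly to the left of the $e$-block of $b'$, then $\pi(a,b)<\pi(a',b')$.

Block layouts of $T_d$ are defined in the same way. We write $a\sim_e a'$ if $a$ and $a'$ lie in the same $e$-block. Reversing the ordering of a block layout gives another block layout, and "by symmetry" refers to this reversal.

**Observation 1.** *Let $e$ be an edge and let $a\in D(e)$.*

*(a) If two neighbors $b,b'\in D(e)$ of $a$ use the same port at $a$, then $b\sim_e b'$.*

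*(b) If $a$ is adjacent to an endpoint $p$ of $e$ and $a'\sim_e a$, then no neighbor of $a'$ other than $p$ uses the port $\pi(a,p)$ at $a'$.*

*Proof.* By B.2, equal ports at vertices of one $e$-block lead to the same $e$-block. In (b), this block is $\{p\}$ by B.1. ∎

In the situation of (b), we say that $p$ *closes* the port $\pi(a,p)$ at $a'$. Note that $p$ need not be adjacent to $a'$. A closed port at $a'$ is used neither by the sibling of $a'$ nor by a child of an edge incident to $a'$, since these vertices lie in $D(e)$.

Taking $a'=a$ shows that each parent closes the port that it uses at a child. In particular, the two parents and the sibling of a vertex use three different ports at that vertex.

The *longest edge* of a clique joins its first and its last vertex. An edge is *enclosing* if both its children lie between its endpoints.

**Observation 2.** *Let $x\prec y$ be the children of an edge $uv$ with $u\prec v$. For $p\in\{u,v\}$, the longest edge of the triangle $pxy$ has weight at least 2. If $uv$ is enclosing, then both $w(uy)$ and $w(xv)$ are greater than $w(xy)$ and at most $w(uv)$.*

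*Proof.* Some child is the first or the last vertex of the triangle $pxy$. Its two edges in the triangle have different weights, and the longer one is the heavier one. Both statements follow from this and monotonicity. ∎

## 3 Block Layouts from Queue Layouts

Fix $q$. We now build graphs $G_d$ that contain so many copies of $T_d$ that one of them must receive a block layout.

Let $G_0$ be a single root edge. For $d\ge1$, the graph $G_d$ consists of a root edge $uv$ and $N_d$ *wings*. A wing is obtained by stacking a new pair onto $uv$ and making each of the five new edges the root edge of its own copy of $G_{d-1}$. The number $N_d$ depends only on $q$ and $G_{d-1}$, and is chosen large enough for the proof of Lemma 4.

Recall that a *planar 3-tree* is obtained from a plane triangle by repeatedly inserting a vertex into a face and joining it to the three vertices of that face.

**Observation 3.** *Every $G_d$ is a subgraph of a planar 3-tree.*

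*Proof.* The graph $G_d$ arises from an edge by repeatedly stacking pairs. To stack a pair onto an edge $uv$ of a planar 3-tree, insert $x$ into a face incident to $uv$, and then insert $y$ into the new face $uvx$. ∎

**Lemma 4.** *For every ordering of $G_d$ and every monotone weight function with values in $\{1,\dots,q\}$, there is a copy of $T_d$ in $G_d$, with the same root edge, on which the ordering and the weights extend to a block layout.*

*Proof.* We use induction on $d$. The case $d=0$ is trivial, so let $d\ge1$ and let $uv$ be the root edge.

Let $W$ be a wing without $u$ and $v$. This graph is connected, because each of its vertices outside the first pair has a parent in $W$. For $a\in V(W)$, let $a_i$ be the copy of $a$ in the $i$-th wing, and put $u_i=u$ and $v_i=v$. The *type* of a wing records the induced ordering of $V(W)\cup\{u,v\}$ and the weights of all edges on these vertices. By the pigeonhole principle, many wings have the same type. We consider only these wings, and we use $\prec$ and $w$ also for their common ordering and weights.

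For an edge $ab$ of $W$ and two wings $i\neq j$, we have $a_i\prec a_j$ if and only if $b_i\prec b_j$. Otherwise, $a_ib_i$ and $a_jb_j$ would be nested edges of equal weight. As $W$ is connected, we can number the wings so that $a_i\prec a_j$ for all $a\in V(W)$ and all $i<j$.

Color each pair $i<j$ by the relation $\{(a,b)\in V(W)^2 : a_i\prec b_j\}$. If $N_d$ is large enough, Ramsey's theorem gives three wings, say $1,2,3$, whose three pairs have the same color $R$. The relation $R$ contains $\preceq$, because $a\preceq b$ implies $a_1\preceq b_1\prec b_2$. It is transitive, because $(a,b),(b,c)\in R$ implies $a_1\prec b_2\prec c_3$. Hence $R$ is a total preorder whose equivalence classes are intervals of $V(W)$.

We take these classes, together with $\{u\}$ and $\{v\}$, as the $uv$-blocks. No class has vertices on both sides of $u$, since $a\prec u\prec b$ implies $a_2\prec b_1$ and thus $(b,a)\notin R$. The same holds for $v$. So all blocks are intervals, and they have two properties:

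- If $a,a'\in V(W)$ lie in the same block, then $a'_1\prec a_2$.
- If the block of $b$ is strictly to the left of the block of $b'$, then $b_2\prec b'_1$.

To verify B.2, let $a,a',b,b'$ be as in that condition.

- If $a\prec b$ and $a'\prec b'$, then $a'_1\prec a_2\prec b_2\prec b'_1$, so $w(ab)<w(a'b')$.
- If $b\prec a$ and $b'\prec a'$, then $b_2\prec b'_1\prec a'_1\prec a_2$, so $w(ab)>w(a'b')$.
- If $b\prec a$ and $a'\prec b'$, then $\pi(a,b)<0<\pi(a',b')$.

The fourth combination contradicts the order of the blocks. Thus $\pi(a,b)<\pi(a',b')$ in all cases.

Finally, keep only wing 1 and apply the induction hypothesis to its five copies of $G_{d-1}$. Restricting the $uv$-blocks to the surviving vertices preserves B.1 and B.2. ∎

**Corollary 5.** *If every planar 3-tree has queue number at most $q$, then $T$ has a block layout with $q$ weights.*

*Proof.* By Observation 3 and Lemma 4, every $T_d$ has a block layout with $q$ weights. There are finitely many such layouts for each $d$, and each layout of $T_{d+1}$ restricts to one of $T_d$. König's lemma gives an infinite sequence of layouts, each extending the previous one. Their union is a block layout of $T$. ∎

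## 4 Queue Number of Planar 3-Trees

Throughout this section, we suppose for a contradiction that $T$ has a block layout with four weights. We may assume the following.

- **A.1** For every edge $f$, the graph $T(f)$ contains an edge of weight 4.

Indeed, if $T(f)$ has no such edge, we replace $T$ by $T(f)$ and increase all weights by one. This gives another block layout with four weights. Since the minimum weight increases, the step can be repeated at most three times.

From now on, a *block* is an $e^*$-block contained in $D(e^*)$. We write $[a]$ for the block of $a$ and compare blocks from left to right by $<$. Unless stated otherwise, **we consider only edges with both endpoints in $D(e^*)$**, and only spokes and rungs of such edges. An edge is *internal* if its endpoints lie in the same block.

**Observation 6.** *The following statements hold.*

*(a) Let $ab$ and $a'b'$ be edges with $a\prec b$ and $a'\prec b'$. If $[a]\le[a']$ and $[b']\le[b]$, and at least one of these inequalities is strict, then $w(a'b')<w(ab)$.*

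*(b) If $[a]=[a']$ and $\pi(a,b)=\pi(a',b')$, then $[b]=[b']$.*

*(c) Every edge of $T$ with exactly one endpoint in a block $B$ is heavier than every edge inside $B$.*

*(d) Suppose that an edge of weight 4 joins blocks $A<B$. Then every child $z$ of an edge joining $A$ and $B$ satisfies $A\le[z]\le B$.*

*Proof.* If both inequalities in (a) are strict, the edges are nested. The other cases of (a), as well as (b) and (c), follow directly from B.2. In (d), any other position of $z$ would give a spoke of weight greater than 4 by (a). ∎

We first show that no edge is internal (Section 4.1). We then exclude spokes and rungs of weight 4 (Section 4.2), which will contradict A.1 (Section 4.3).

### 4.1 Internal Edges

**Lemma 7.** *Every internal edge has weight 1.*

*Proof.* For a block $B$ that contains an edge, let $m(B)$ be the largest weight inside $B$. If an edge inside $B$ has a child outside $B$, then the two spokes at this child have different weights, both greater than $m(B)$.

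Suppose that $m(B)\ge3$. Then no such child exists, so $B$ contains $T(f)$ for every edge $f$ inside $B$. By A.1, we have $m(B)=4$. Hence no edge of $T$ leaves $B$, although $T$ is connected. Therefore $m(B)\le2$ for all blocks $B$ that contain an edge.

Now let $m(B)=2$, so that all edges leaving $B$ have weight 3 or 4. An edge $uv$ inside $B$ with $u\prec v$ *points right* if both its children lie to the right of $B$. Each child $z$ then satisfies $w(uz)=4$ and $w(vz)=3$. Edges that *point left* are defined symmetrically.

**Claim 8.** *If $m(B)=2$, then every edge inside $B$ is enclosing, points right, or points left.*

*Proof.* Let $uv$ be a non-enclosing edge inside $B$, with $u\prec v$ and children $x\prec y$. By symmetry, assume that $v\prec y$. Then $uy$, $vy$, and $xy$ have three different weights.

If $y\in B$, then $w(xy)\ge3$, so $x$ lies to the left of $B$. But then $xu$, $xv$, and $xy$ leave $B$ with three different weights, which is impossible. Hence $y\notin B$, which gives $w(uy)=4$, $w(vy)=3$, and $w(xy)\le2$. Thus $x$ also lies to the right of $B$. ◁

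**Claim 9.** *Let $s,t$ be siblings with a parent $p$, all three in a block $B$ with $m(B)=2$. If $s$ is the first or the last of the three, then $sp$ and $st$ do not both point right.*

*Proof.* Suppose that they do. Let $e$ be the edge with children $s,t$, let $z$ be a child of $sp$, and let $z'$ be a child of $st$. The vertex $s$ is the left endpoint of both edges or the right endpoint of both. Hence $\pi(s,z)=\pi(s,z')$ and $\pi(z,p)=\pi(z',t)$. The first equality gives $z\sim_e z'$, and then the second contradicts Observation 1(b). ◁

Suppose that some block $B$ has $m(B)=2$, and let $uv$ be a lightest edge inside $B$, with $u\prec v$. By Observation 2, it is not enclosing. By Claim 8 and symmetry, we may assume that it points right. Let $y$ be one of its children and put $B'=[y]$. By Observation 6(b), every edge that leaves $B$ to the right ends in $B'$.

The ports $-3$ and $-4$ are closed at $y$, so both children of $uy$ lie to the right of $B$. Being adjacent to $u$, they lie in $B'$. Together with $y$, they form a triangle $\Delta$ inside $B'$, and Observation 2 gives $m(B')=2$. Let $g$ and $h$ be the first and the last vertex of $\Delta$. Both are neighbors of $u$ in $D(uv)$.

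We show that no edge $ab$ with $a,b\in D(uv)$ and $g\preceq a\prec b\preceq h$ points left. A child $z$ of such an edge would satisfy $w(za)=3$ and $w(zb)=4$. If $u\prec z$, then $w(zb)<w(uh)\le 4$, either because these edges are nested or because $b=h$ and $u$ closes its port at $h$. If $z\prec u$, then in the same way $w(za)>w(ug)\ge3$. Both cases are impossible.

By Claims 8 and 9, some edge $ab$ of $\Delta$ must therefore be enclosing. Name its children so that $a\prec t\prec s\prec b$. By Observation 2, we have $w(as)=2$ and $w(ts)=1$, and $ts$ is not enclosing. The edge $as$ is not enclosing either, since its left child would use the port $-2$ at $s$, which is closed by $a$. Hence $as$ and $ts$ both point right, contradicting Claim 9. ∎

We record two consequences.

**Lemma 10.** *Let $y$ be an endpoint of an edge with children $z\prec z'$.*

*(a) The vertices $y,z,z'$ do not all lie in one block.*

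*(b) If $[z']\le[y]$, then $\pi(y,z)\le-2$. Symmetrically, if $[y]\le[z]$, then $\pi(y,z')\ge2$.*

*Proof.* Part (a) follows from Observation 2 and Lemma 7. For (b), let $[z']\le[y]$. If $z'\prec y$, apply Observation 2. Otherwise, $yz'$ is internal, and (a) gives $[z]<[y]$. Then $w(zy)\ge2$ by Observation 6(c). ∎

The next lemma will allow us to choose an internal edge that has no spoke of weight 4.

**Lemma 11.** *Suppose that an internal edge $uv$ has a spoke of weight 4. Then $uv$ is not itself a spoke, but some other internal edge is a spoke.*

*Proof.* Let $B$ be the block of $u$ and $v$. By symmetry, assume that $u\prec v\prec y$ and $w(uy)=4$ for a child $y\notin B$. Then $w(vy)\in\{2,3\}$. Let $\gamma$ be the other element of $\{2,3\}$.

Let $s$ be the left child of $uy$, and let $t$ be the left child of $vy$. By Observation 6(d) and Lemma 10(b), both use a port at most $-2$ at $y$. The ports $-4$ and $-w(vy)$ are closed there, so both use $-\gamma$. Consequently, $s\sim_{uv}t$ and $B\le[s]=[t]<[y]$. Observation 1(b) gives
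$$\pi(s,u)\ne\pi(t,v).\tag{1}$$

If $[s]\ne B$, then $us$ and $vt$ have weights at least 2 and less than $w(vy)\le3$, by Observation 6(a) and (c). Both ports in (1) would then be $-2$. Hence $s,t\in B$, and $us$ and $vt$ are internal spokes of weight 1.

Since $s\sim_{uv}t$, neither $u$ nor $v$ lies between $s$ and $t$. By (1), both $s$ and $t$ therefore lie between $u$ and $v$. Thus $\pi(u,s)=\pi(u,v)$ and $\pi(v,t)=\pi(v,u)$. As a parent closes its port at a child, neither of $u,v$ is a parent of the other. ∎

**Lemma 12.** *No edge is internal.*

*Proof.* Otherwise, Lemma 11 provides an internal edge $uv$ that has no spoke of weight 4. Let $u\prec v$, let $B$ be their block, and let $x\prec y$ be the children. The two spokes at any child outside $B$ have weights 2 and 3. By Lemma 10(a) and symmetry, we may assume that $y$ lies to the right of $B$. Then $w(vy)=2$, $w(uy)=3$, and $w(xy)\in\{1,4\}$.

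**Case 1: $w(xy)=4$.** Here $x\prec u$, so $w(xv)>w(xu)$ and hence $x\notin B$. Thus the ports $2,3$ are closed at $x$, and the ports $-2,-3$ are closed at $y$.

Let $z\prec z'$ be the children of $xy$. Observation 6(d) and Lemma 10(b) force $\pi(y,z)=-4$ and $\pi(x,z')=4$. Hence $[z]=[x]$ and $[z']=[y]$, and Observation 6(a) gives $w(zz')>w(uy)=3$. Now the sibling $z'$ and the parent $y$ both use the port 4 at $z$, a contradiction.

**Case 2: $w(xy)=1$.** Here $x$ lies to the right of $B$ as well, so $w(vx)=2$ and $w(ux)=3$. By Observation 6(b), the edge $xy$ lies inside a block $B'>B$. The ports $-2,-3$ are closed at both $x$ and $y$.

We first show that, for all $p\in\{u,v\}$ and $s\in\{x,y\}$, the edge $ps$ has a child to the right of $B'$. If not, then by Lemma 10(b) its left child $z$ uses the port $-4$ at $s$. In particular, $z\prec u$. There are two possibilities.

- Suppose that $[z]=B$. Then Observation 6(d) applies to $B$ and $B'$. By Lemma 10(b), the left child $z_u$ of $us$ and the left child $z_v$ of $vs$ both use the port $-4$ at $s$. So $z_u\sim_{uv}z_v$, and both lie in $B$ to the left of $u$. Then $\pi(z_u,u)=1=\pi(z_v,v)$, contradicting Observation 1(b).

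- Suppose that $[z]<B$, and let $a\prec b$ be the children of $zs$. By Observation 6(d) and Lemma 10(b), we have $[b]\le B'$ and $\pi(s,a)=-4$. Hence $[a]=[z]$. Lemma 10(a) gives $[b]\ne[z]$, so $\pi(s,b)\ne-4$ and therefore $\pi(s,b)\ge-1$. No edge of weight 1 leaves $B'$, so $b\in B'$. Now Observation 6(a) gives $w(ab)>w(us)=3$. Thus the sibling $b$ and the parent $s$ both use the port 4 at $a$, a contradiction.

So we may choose a child $r_{ps}$ of $ps$ to the right of $B'$ for all four pairs $(p,s)$. By Observation 6(a), we have $w(pr_{ps})=4$, and hence these four vertices lie in one block $B''$. Observation 1(b), applied to the port $-4$, yields
$$r_{us}\not\sim_{uv}r_{vs'}\qquad\text{for all }s,s'\in\{x,y\}.\tag{2}$$

Fix $s\in\{x,y\}$. By Observation 6(a) and (c), the weights of $sr_{us}$ and $sr_{vs}$ belong to $\{2,3\}$. They differ by (2) and Observation 1(a). Moreover, $r_{us}\prec r_{vs}$, because the edges $ur_{us}$ and $vr_{vs}$ have equal weight and cannot be nested. Therefore
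$$w(sr_{us})=2\quad\text{and}\quad w(sr_{vs})=3.\tag{3}$$

By Lemma 10(a), the edge $xy$ has a child $z\notin B'$. The two spokes at $z$ have different weights, both at least 2. Since the ports $-2,-3$ are closed at $x$ and $y$, the vertex $z$ lies to the right of $B'$. Then $w(yz)<w(xz)$, so $w(yz)\in\{2,3\}$, and (3) implies $z\in B''$. By Observation 6(a), we have $w(xz)<w(ur_{ux})=4$. Hence $w(yz)=2$ and $w(xz)=3$.

Applying Observation 1(a) at $y$ and at $x$ now gives $r_{uy}\sim_{uv}z\sim_{uv}r_{vx}$, contradicting (2). ∎

### 4.2 Edges of Weight 4

By Lemma 12, adjacent vertices lie in different blocks. This strengthens monotonicity as follows.

**Observation 13.** *The following statements hold.*

*(a) The longest edge of a clique is heavier than all its other edges.*

*(b) Let $ab$ be an edge. If $ab$ is enclosing, then its two spokes at $a$ have different weights smaller than $w(ab)$, and so do its two spokes at $b$. Otherwise, $ab$ has a child that does not lie between $a$ and $b$, and the longer spoke at this child is heavier than $ab$.*

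*(c) If $a\prec b$ and $w(ab)=4$, then $ab$ is enclosing. Moreover, at most one of the ports $1,2,3$ is closed at $a$, and at most one of the ports $-1,-2,-3$ is closed at $b$.*

*Proof.* Part (a) follows from Observation 6(a), and (b) follows by applying (a) to triangles. Part (c) follows from (b), since the children of $ab$ cannot use closed ports at $a$ or $b$. ∎

**Lemma 14.** *No rung has weight 4.*

*Proof.* A rung $xy$ of weight 4, with $x\prec y$, is the longest edge of the $K_4$ that it forms with the parents of $x$ and $y$. These parents close two of the ports $-1,-2,-3$ at $y$, contradicting Observation 13(c). ∎

For spokes, we need an intermediate step. Call an edge $ab$ of weight 1 *rigid* if, possibly after reversing the ordering, $a\prec b$, the ports $-1$ and $-2$ are closed at $a$, and the port 1 is closed at $b$.

**Lemma 15.** *Let $x,y$ be the children of an edge $uv$, with no assumption on the order of these four vertices. If $w(uy)=4$, then $w(ux)\le2$, and there exists a rigid edge.*

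*Proof.* By symmetry, assume that $u\prec y$. By Observation 13, both $v$ and $x$ lie between $u$ and $y$, and the edge $uy$ is enclosing. Put $\gamma=w(xy)$, and note that $\gamma\ne w(vy)$.

The children of $uy$ use two of the ports $-1,-2,-3$ at $y$, and they avoid the one closed by $v$. We can therefore name them $x'$ and $z$ so that
$$w(x'y)=\gamma\qquad\text{and}\qquad\{w(vy),\gamma,w(zy)\}=\{1,2,3\}.$$
It follows that $x'\sim_{uv}x$ and $[x']=[x]$. Thus $v$ closes the port $i=\pi(x,v)$ at $x'$. In addition, the parents $u$ and $y$ close the ports $-w(ux')$ and $\gamma$ at $x'$. The edge $xv$ is lighter than $ux$ if $v\prec x$, and lighter than $xy$ otherwise, so $|i|\le2$.

**Case 1: $\gamma=3$.** Then $x\prec v$, and the ports $i\in\{1,2\}$ and 3 are closed at $x'$. By Observation 13(b), the edge $x'y$ is not enclosing. So it has a child $r\prec x'$ with $w(ry)=4$, or a child $r\succ y$ with $w(x'r)=4$. The first option uses the port $-4$ at $y$, which is closed by $u$. The second contradicts Observation 13(c) for $x'r$. Hence this case does not occur.

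**Case 2: $\gamma=1$.** Then $v\prec x$ and $z\prec x'$. The ports $i$, $\pi(x',z)$, and $\pi(x',u)$ are distinct elements of $\{-1,-2,-3\}$, and the first two are not $-3$. Hence $w(ux')=3$, and the ports $i\in\{-1,-2\}$ and $-3$ are closed at $x'$.

By Observation 13(b), the edge $ux'$ is not enclosing. A child $r\prec u$ would give $w(rx')=4$, contradicting Observation 13(c). So $ux'$ has a child $r\succ x'$ with $w(ur)=4$, and thus $[r]=[y]$. Both $[v]$ and $[z]$ are to the left of $[x']$, and one of the edges $vy,zy$ has weight 2. Observation 6(a) therefore gives $w(x'r)=1$. But $y$ closes the port 1 at $x'$. Hence this case does not occur either.

**Case 3: $\gamma=2$ and $w(vy)=3$.** Then $w(zy)=1$, $v\prec x$, and $x'\prec z$. Since $[x]=[x']<[z]$, both $w(ux)$ and $w(ux')$ are smaller than $w(uz)\le3$. The triangle $uvx$ gives $i=-1$. As $\pi(x',u)\ne i$, we obtain $w(ux')=2$. The triangle $x'zy$ gives $w(x'z)=1$. The ports $-1,-2$ are closed at $x'$, and $y$ closes the port 1 at $z$. So $x'z$ is rigid.

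**Case 4: $\gamma=2$ and $w(vy)=1$.** Then $w(zy)=3$, $z\prec x'$, and $x\prec v$. Since $[x]=[x']<[v]$, both $w(ux)$ and $w(ux')$ are smaller than $w(uv)\le3$. The triangle $uzx'$ gives $w(uz)=w(zx')=1$, and the triangle $xvy$ gives $i=1$. The ports $1,2$ are closed at $x'$, and $u$ closes the port $-1$ at $z$. So $x'z$ is rigid, as seen by reversing the ordering. ∎

**Lemma 16.** *No spoke has weight 4.*

*Proof.* Otherwise, Lemma 15 gives a rigid edge $ab$. By symmetry, assume that it is oriented as in the definition. Let $r\prec r'$ be its children. As $w(ab)=1$, neither child lies between $a$ and $b$.

Suppose that $r\prec a$. The closed ports at $a$ give $w(ra)\ge3$, so $w(ra)=3$ and $w(rb)=4$. Thus $rb$ is the longest edge of the $K_4$, which forces $r\prec r'\prec a$. But then $w(r'a)\le2$, and $r'$ uses a closed port at $a$.

Hence $b\prec r\prec r'$. Since the port 1 is closed at $b$, we have
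$$2\le w(br)<w(ar)<w(ar')\le4.$$
So $w(ar')=4$ and $w(ar)=3$. This contradicts Lemma 15 with $(u,v,x,y)=(a,b,r,r')$. ∎

### 4.3 The Lower Bound

**Theorem 17.** *The maximum queue number of a planar 3-tree is exactly five.*

*Proof.* Alam et al. [1, Theorem 1] proved that every planar 3-tree has queue number at most five. Suppose that four queues always suffice. By Corollary 5, the graph $T$ has a block layout with four weights, which we may take to satisfy A.1.

Let $f$ be the rung of $e^*$, and let $f'$ be the rung of $f$. All vertices of $T(f)$ lie in $D(e^*)$, and every edge of $T(f')$ is a spoke or the rung of an edge of $T(f)$. By Lemmas 14 and 16, no edge of $T(f')$ has weight 4. This contradicts A.1. ∎

Every planar graph has queue number at most 33 [13] and stack number at most four [17]. We obtain the following.

**Corollary 18.** *The maximum queue number of planar graphs lies between 5 and 33. In particular, it exceeds their maximum stack number.*

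## 5 Track Number of Planar 3-Trees

A *$k$-track layout* partitions the vertices into $k$ linearly ordered independent sets, called *tracks*. There may be no edges $ab$ and $a'b'$ such that $a$ precedes $a'$ on one track and $b'$ precedes $b$ on another. The *track number* is the least such $k$.

**Theorem 19.** *There is a planar 3-tree with track number at least ten.*

*Proof.* Suppose that every $G_d$, constructed for $q=73$, has a 9-track layout. Let $\tau(a)\in\{1,\dots,9\}$ be the track of a vertex $a$. Concatenate the tracks, and give weight $9(j-i)+i$ to the edges between tracks $i<j$. This weight function is monotone, because it increases with $j-i$ and no two edges between the same two tracks are nested.

Apply Lemma 4 and König's lemma as in Corollary 5, this time also recording $\tau$. We obtain a block layout of $T$ and a proper coloring $\tau$ such that the port $\pi(a,b)$ and the pair $(\tau(a),\tau(b))$ determine each other.

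Call a track $j\neq\tau(a)$ *closed* at $a$ if the port corresponding to $(\tau(a),j)$ is closed at $a$. The tracks of both parents are closed at a child. Observation 1 also gives the following rule.

- **R.1** Let $b,b'\in D(e)$ lie on the same track and have a common neighbor in $D(e)$. If $b$ is adjacent to an endpoint $p$ of $e$, then $\tau(p)$ is closed at $b'$.

For an edge $ab$, let $N(a,b)$ be the set of neighbors of $a$ in $D(ab)$. Its vertices are children of edges incident to $a$, so they avoid $\tau(a)$ and all tracks closed at $a$.

We first show that $N(a,b)$ meets at least five tracks. Let $p$ be a child of $ab$, let $x,y$ be the children of $ap$, and let $s,t$ be the children of $ax$. Both $s$ and $t$ avoid $\tau(p)$ and $\tau(x)$. If they also avoid $\tau(y)$, then $p,x,y,s,t$ lie on five tracks. Otherwise, say $\tau(s)=\tau(y)$. Then R.1 with $e=ap$ closes $\tau(p)$ at $s$. So $p,x,s$ and the two children of $as$ lie on five tracks. Since there are only nine tracks, at most three tracks are closed at any vertex.

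Now let $x$ be an arbitrary child, with parents $u,v$ and sibling $y$. Each $z\in N(x,y)$ has $x$ as one parent. Its other parent $z_0$ lies in $N(x,y)\cup\{y\}$, so $\tau(z_0)\notin\{\tau(u),\tau(v),\tau(x)\}$. If $\tau(z)=\tau(y)$, then by R.1 with $e=uv$ the four tracks $\tau(u),\tau(v),\tau(x),\tau(z_0)$ are closed at $z$, which is impossible. Hence $N(x,y)$ meets exactly the five tracks that contain none of $u,v,x,y$. Neither these five tracks nor $\tau(y)$ can be closed at $x$. Thus exactly two tracks are closed at every child in $T$.

Finally, let $s$ be a child of $ux$. It avoids $\tau(u),\tau(v),\tau(x)$. If $\tau(s)=\tau(y)$, then by R.1 the three tracks $\tau(u),\tau(v),\tau(x)$ are closed at $s$. Otherwise, $\tau(s)=\tau(z)$ for some $z\in N(x,y)$, and by R.1 the three tracks $\tau(u),\tau(x),\tau(z_0)$ are closed at $z$. Both cases give a contradiction. ∎

## 6 Open Problems

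Our results suggest the following questions. (i) Is there a planar graph with queue number six? It cannot be a subgraph of a planar 3-tree, but the proof of Lemma 4 also applies when larger connected graphs are attached to each edge. (ii) How small can a planar graph with queue number five be? Our repeated use of Ramsey's theorem produces enormous examples. (iii) Determine the maximum track number of planar 3-trees, which now lies between 10 and 25. (iv) Can closed ports be used to decide whether the maximum local queue number of planar graphs is three or four [11]?
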